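# A short proof that the spaces $(R,C)_\theta$ are coarsely incomparable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braga proved that, for $\theta\ne\gamma$, the bounded subsets of the operator space $(R,C)_\theta$ do not almost completely coarsely embed into $(R,C)_\gamma$. We prove this by evaluating one linear functional on one matrix. The only tools are the Cauchy–Schwarz inequality and the three lines theorem. We also give one short construction that yields the three existence theorems of Braga's paper, and their strengthening by Braga and Oikhberg, with estimates on whole spaces rather than on bounded sets.

## 1. Introduction

Scalars are complex, and $B_X$ is the closed unit ball of $X$. The $n$-th amplification of a map $f$, linear or not, is $f_n([x_{ij}])=[f(x_{ij})]$.

Let $X,Y$ be operator spaces and let $f^n\colon nB_X\to Y$, $n\in\mathbb N$, be maps. Put
$$
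\begin{aligned}
\omega(r)&=\sup\{\|f^n_n(x)-f^n_n(y)\| : \|x-y\|\le r\},\\
\rho(r)&=\inf\{\|f^n_n(x)-f^n_n(y)\| : \|x-y\|\ge r\},
\end{aligned}
$$
where $n$ ranges over $\mathbb N$ and $x,y$ range over $nB_{M_n(X)}$. The *bounded subsets of $X$ almost completely coarsely embed into $Y$* if the maps can be chosen so that $\omega(r)<\infty$ for all $r$, and $\rho(r)\to\infty$ as $r\to\infty$.

Let $R$ and $C$ be the row and column operator spaces. The main rigidity theorem of [B] is the following.

**Theorem 1** (Braga [B, Theorem 1.3]). *If $\theta,\gamma\in[0,1]$ are distinct, then the bounded subsets of $(R,C)_\theta$ do not almost completely coarsely embed into $(R,C)_\gamma$.*

### Previous work

The only earlier proof of Theorem 1 that I know is Braga's. For the pair $R,C$ it is elementary [B, Proposition 3.1]. In general it has four stages.

1. Using reflexivity and the duality theorem for complex interpolation, it shows that a column of $n$ basis vectors has norm exactly $n^{t/2}$ in $M_n((R,C)_t)$.
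2. It extracts a weakly Cauchy subsequence from the images of the basis, and takes differences to obtain a weakly null sequence.
3. It extracts a further subsequence equivalent to the basis of $\ell_2$. Homogeneity of $R$ and $C$, and another interpolation, make this equivalence a complete isomorphism.
4. It compares the growth of the column norms in the domain and the target.

Braga and Chávez-Domínguez [BC] later made the norm of an orthonormal column into an invariant of homogeneous Hilbertian operator spaces. They obtained an analogue of Theorem 1 for embeddings that are completely Lipschitz in small scale.

### What is new

The lower bound on the norm of a column needs no orthogonality. It holds for any $n$ vectors of norm at least one, even if they all coincide. This removes stages 2 and 3 entirely. The duality theorem in stage 1 is also unnecessary.

The test column and the comparison of exponents are Braga's. Our functional is the one in [B, Lemma 3.3], with the basis vectors replaced by the directions of the image vectors.

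Section 2 contains the complete proof of Theorem 1, starting from the definition of the norms. Section 3 is a separate supplement that treats the other three theorems of [B]. No result of [B], [BC] or [BO] is used in either section. We do not revisit the characterization of $\mathrm{OH}$ in [B, Corollary 1.5].

## 2. Proof of Theorem 1

### The norms

All the spaces $(R,C)_t$ have underlying Banach space $\ell_2$, with orthonormal basis $(e_k)$. Write $x=[x_{ij}]\in M_n(\ell_2)$ as $\sum_k a_k\otimes e_k$, with scalar matrices $a_k$. Its norms in $M_n(R)$ and $M_n(C)$ are
$$
\|x\|_0=\Big\|\sum_k a_ka_k^*\Big\|^{1/2},\qquad
\|x\|_1=\Big\|\sum_k a_k^*a_k\Big\|^{1/2}.
$$
Looking at the diagonal entries of these two sums gives
$$
\max_i\|x_{i1}\|\le\|x\|_0,\qquad
\Big(\sum_i\|x_{i1}\|^2\Big)^{1/2}\le\|x\|_1. \tag{1}
$$

For $0<t<1$, the norm of $M_n((R,C)_t)$ is by definition [P, §2.7]
$$
\|x\|_t=\inf_F\ \max_{j=0,1}\ \sup_{\operatorname{Re}z=j}\|F(z)\|_j .
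$$
Here $F$ ranges over the bounded continuous $M_n(\ell_2)$-valued functions on the strip $0\le\operatorname{Re}z\le1$ that are holomorphic inside and satisfy $F(t)=x$.

For a matrix $x$ and a bounded linear functional $\varphi$ on $M_n(\ell_2)$, we have the usual inequalities
$$
\|x\|_t\le\|x\|_0^{1-t}\|x\|_1^{t},\qquad
|\varphi(x)|\le\|\varphi\|_0^{1-t}\|\varphi\|_1^{t}\,\|x\|_t, \tag{2}
$$
where $\|\varphi\|_j$ is the norm dual to $\|\cdot\|_j$. For the first, with $x\neq0$, take $F(z)=(\|x\|_0/\|x\|_1)^{z-t}x$. For the second, apply the three lines theorem to $\varphi\circ F$. Both are trivial for $t=0,1$.

Transposition $[x_{ij}]\mapsto[x_{ji}]$ exchanges $\|\cdot\|_0$ and $\|\cdot\|_1$. Replacing $F(z)$ by $F(1-z)^{\mathsf T}$ shows that it exchanges $\|\cdot\|_t$ and $\|\cdot\|_{1-t}$.

### The proof

Suppose that $(f^n)$ is an embedding. Transposition commutes with amplification, so the same maps are an embedding for the pair $(1-\theta,1-\gamma)$. We may therefore assume that $\theta<\gamma$.

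Choose $r\ge1$ with $\rho(r)\ge1$. Fix $n\ge r^2$ and put $f=f^n-f^n(0)$. Subtracting this constant does not change distances between images. Put $y_i=f(re_i)$. Comparing the zero matrix with a matrix whose only nonzero entry is $re_i$ gives $\|y_i\|\ge1$.

Let $a\in M_n(\ell_2)$ have first column $(re_1,\dots,re_n)$ and zeros elsewhere. Then $\|a\|_0=r$ and $\|a\|_1=r\sqrt n$, so (2) gives $\|a\|_\theta\le rn^{\theta/2}\le n$. Thus the segment from $0$ to $a$ lies in the ball of radius $n$. Cutting it into $\lceil rn^{\theta/2}\rceil$ pieces of length at most one gives
$$
\|f_n(a)\|_\gamma\le 2r\,\omega(1)\,n^{\theta/2}.
$$

Now define
$$
\varphi(x)=\sum_{i=1}^n\Big\langle x_{i1},\frac{y_i}{\|y_i\|}\Big\rangle .
$$
By (1) and Cauchy–Schwarz, $\|\varphi\|_0\le n$ and $\|\varphi\|_1\le\sqrt n$. Hence (2) gives
$$
n\le\sum_{i=1}^n\|y_i\|=\varphi(f_n(a))
\le n^{1-\gamma/2}\|f_n(a)\|_\gamma
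\le 2r\,\omega(1)\,n^{1-(\gamma-\theta)/2}.
$$
This is false for large $n$. $\qquad\blacksquare$

**Remark.** The argument also gives an inequality for a single map. Let $r>0$, and let $f$ map the ball of radius $r\sqrt n$ of $(R,C)_\theta$ into $(R,C)_\gamma$. Let $\omega_{f_n}$ be the upper modulus of $f_n$ on the matrix ball of that radius. Cutting the segment into $\lceil n^{\theta/2}\rceil$ pieces of length at most $r$, and omitting from $\varphi$ the terms with $y_i=0$, gives
$$
\frac1n\sum_{i=1}^n\|f(re_i)-f(0)\|\le 2\,\omega_{f_n}(r)\,n^{-|\theta-\gamma|/2}.
$$
Taking $r=n^{-1/2}$ shows that, for $\theta\neq\gamma$, the amplifications of a map cannot be uniformly bi-Lipschitz on the unit balls. This recovers the small scale result of [BC] for the spaces $(R,C)_\theta$.

## 3. Supplement: the existence theorems

Braga also constructs three pairs of operator spaces $X,Y$.

- In [B, Theorem 1.7], the spaces are separable, $X$ does not isomorphically embed into $Y$, and their bounded subsets are almost completely coarsely equivalent. The last condition means that there are bijections $f^n\colon X\to Y$ such that both $(f^n)$ and $((f^n)^{-1})$ restrict to embeddings in the sense of Section 1.
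- In [B, Theorem 1.8], the bounded subsets are again equivalent, and $X$ embeds into $Y$ isomorphically but not completely isomorphically.
- In [B, Theorem 1.11], the spaces are separable, $X$ does not isomorphically embed into $Y$, and $X$ spherically-completely coarsely embeds into $Y$. This means that there are coarse embeddings $M_n(X)\to M_n(Y)$, with moduli independent of $n$, that agree with an amplification on each sphere centred at $0$.

Braga and Oikhberg [BO, Theorem 1.4] made the second example separable. They also excluded *almost complete isomorphic embeddings*, that is, sequences of linear maps $u^n\colon X\to Y$ satisfying $D^{-1}\|x\|\le\|u^n_n(x)\|\le D\|x\|$ on $M_n(X)$ for a fixed $D$.

The proof of [B, Theorem 1.8] uses the noncommutative Khintchine inequality, the injectivity of $R$, and the classification of the complemented subspaces of $\ell_\infty$. The proof in [BO] uses a theorem on completely unconditional sequences in $L_1$. The proof of [B, Theorem 1.11] uses Kalton's gluing method. We need none of these.

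Write $X\sim Y$ if there are a constant $K$ and bijections $f^n\colon X\to Y$ such that each $F=f^n_n$, and its inverse, satisfies
$$
\|F(x)-F(y)\|\le K\|x-y\|+K\quad\text{for all }x,y.
$$
This is an equivalence relation. It respects finite direct sums, which we give the maximum norm. It also respects passage to the opposite space $X^{\mathrm{op}}$, whose matrix norms are obtained by transposing.

The relation $X\sim Y$ implies that the bounded subsets are almost completely coarsely equivalent. It also gives a spherically-complete coarse embedding, since the maps are amplifications everywhere. Thus the next theorem contains all four results just listed.

**Theorem 2.**

(a) *There are separable operator spaces $X\sim Y$ such that $X$ does not isomorphically embed into $Y$.*

(b) *There are separable, linearly isometric operator spaces $X\sim Y$, neither of which almost completely isomorphically embeds into the other.*

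We use three textbook facts.

- Every separable Banach space $E$ admits a bounded linear map $Q\colon\ell_1\to E$ with $Q(B_{\ell_1})\supset B_E$ [AK, §2.3].
- The space $\ell_1$ has the *Schur property*: weakly null sequences are norm null [AK, §2.3]. This property passes to subspaces, isomorphic copies and $\ell_1$-sums. For sums, a counterexample would tend to zero in norm in each coordinate. A subsequence would then be a norm-null perturbation of disjointly supported vectors with norms bounded below. A single functional norms all these vectors, which is a contradiction.
- The operator space $\ell_1$-sum has the Banach $\ell_1$-sum as its underlying space and contains each summand completely isometrically. Complete contractions from the summands into a common space add up to a complete contraction [P, §2.6].

Recall also that the minimal operator space structure on a Banach space $Z$ satisfies
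$$
\|[z_{ij}]\|_{M_n(\mathrm{MIN}(Z))}
=\sup_{\psi\in B_{Z^*}}\|[\psi(z_{ij})]\|
\le n\max_{i,j}\|z_{ij}\|. \tag{3}
$$

**Proposition 3.** *For every separable operator space $E\neq0$, there are a separable operator space $S$ with the Schur property and a closed subspace $N\subset S$ such that $S\sim E\oplus N$.*

The renormed $\ell_1$-sum and the conclusion of Step 1 below are due to Kalton [K, §8]. We replace his gluing argument by cutting a vector into pieces of length at most one. Step 2 uses Braga's operator space version of the renorming [B, §4], and the classical splitting of a quotient by a nonlinear section. Doing Step 1 before passing to matrices is what makes the estimates global.

*Proof.* **Step 1: a section at the Banach space level.** Take $Q\colon\ell_1\to E$ as above. Choose any map $\tau\colon B_E\to B_{\ell_1}$ with $Q\tau(x)=x$ and $\tau(0)=0$. Let $Z$ be the space of sequences $z=(z_m)_{m\ge1}$ of elements of $\ell_1$ with
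$$
\|z\|=\sum_m\big(\|Qz_m\|+2^{-m}\|z_m\|_{\ell_1}\big)<\infty .
$$
This is an $\ell_1$-sum of isomorphic copies of $\ell_1$, so it is separable and Schur. The formula $qz=\sum_mQz_m$ defines a contraction $q\colon Z\to E$.

Let $\lambda_m(t)$ be the length of $[0,t]\cap[m-1,m]$. For $x=tu$, with $t\ge0$ and $\|u\|=1$, put $x^{(m)}=\lambda_m(t)u$. These pieces lie in $B_E$, only finitely many are nonzero, and their sum is $x$.

Let also $y=sv$, with $s\ge t$ and $\|v\|=1$. Since each $\lambda_m$ is nondecreasing,
$$
\begin{aligned}
\sum_m\|x^{(m)}-y^{(m)}\|
&\le\sum_m\lambda_m(t)\|u-v\|+\sum_m\big(\lambda_m(s)-\lambda_m(t)\big)\\
&=\|x-tv\|+(s-t)\\
&\le\|x-y\|+2(s-t)\le3\|x-y\|.
\end{aligned}
$$
So the map $\sigma\colon E\to Z$ given by $\sigma(x)=(\tau(x^{(m)}))_m$ satisfies
$$
q\sigma(x)=x,\qquad \|\sigma(x)-\sigma(y)\|\le3\|x-y\|+2. \tag{4}
$$

**Step 2: matrices.** Put
$$
G_n=\Big\{\Big(qz,\frac{z}{3n}\Big):z\in Z\Big\}\subset E\oplus\mathrm{MIN}(Z),
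\qquad S=\Big(\bigoplus_nG_n\Big)_{\ell_1}.
$$
Each $G_n$ is isomorphic to $Z$, so $S$ is separable and Schur. The first coordinate maps $G_n\to E$ add up to a complete contraction $P\colon S\to E$. Let $N=\ker P$.

Define $s^n(x)=(x,\sigma(x)/(3n))\in G_n\subset S$. Then $Ps^n(x)=x$. For $x,y\in M_n(E)$, (3) and (4) give
$$
\|s^n_n(x)-s^n_n(y)\|
\le\max\Big\{\|x-y\|,\ \tfrac13\max_{i,j}\|\sigma(x_{ij})-\sigma(y_{ij})\|\Big\}
\le\|x-y\|+1 .
$$
The maps
$$
(x,w)\mapsto s^n(x)+w,\qquad y\mapsto\big(Py,\ y-s^n(Py)\big)
$$
are mutually inverse bijections between $E\oplus N$ and $S$. By the last estimate, they witness $E\oplus N\sim S$ with $K=2$. $\qquad\blacksquare$

*Proof of Theorem 2.* Apply Proposition 3 with $E=R$.

(a) Take $X=R\oplus N$ and $Y=S$. The space $Y$ is Schur. The space $X$ contains $\ell_2$, so it is not Schur and cannot embed into $Y$.

(b) Since $R^{\mathrm{op}}=C$, we may take
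$$
X=R\oplus N\oplus S^{\mathrm{op}},\qquad
Y=X^{\mathrm{op}}=C\oplus N^{\mathrm{op}}\oplus S .
$$
These have the same underlying Banach space, and $X\sim S\oplus S^{\mathrm{op}}\sim Y$.

Write $Y=C\oplus W$, where $W=N^{\mathrm{op}}\oplus S$ is Schur. Suppose that a linear map $u=(v,w)\colon R\to C\oplus W$ satisfies $D^{-1}\|x\|\le\|u_n(x)\|\le D\|x\|$ on $M_n(R)$. Since $(e_i)$ is weakly null, $\|we_i\|\to0$. Hence $\|ve_i\|\ge1/D$ for all large $i$.

A column of $n$ distinct such $e_i$ has norm $1$ in $M_n(R)$. By (1), its image under $v_n$ has norm at least $\sqrt n/D$ in $M_n(C)$. Thus $\sqrt n\le D^2$, so no $D$ works for all $n$.

Therefore $X$, which contains $R$, does not almost completely isomorphically embed into $Y$. Passing to opposite spaces excludes an embedding of $Y$ into $X$. $\qquad\blacksquare$
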